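\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\def\ov{\overline}
\def\nn{\nonumber}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Yukawa textures that cancel Dimension-five Proton Decay\\ in $SU(5)$ GUT}

\vspace{1cm}{\bf Abstract}
\end{center}

The renormalizable supersymmetric $SU(5)$ model with ${\bf 45}+\ov{\bf 45}$ Higgs fields accommodates the charged fermion masses, but generically predicts rapid proton decay.
A recent machine-learning search found that the bound on $p\to K^+\bar\nu$ becomes increasingly hard to satisfy as $\tan\beta$ grows.
We treat the problem analytically.
First, we show that the width minimized in that search has an exact zero inside the same parameter range for each of $\tan\beta=3,10,30,50$.
Second, we construct a texture that reproduces the charged fermion masses and the CKM matrix exactly, and in which the $QQQL$ operator cannot produce three light quarks unless two of them are strange.
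With flavor-universal sfermion masses, this operator then induces no nucleon decay in any channel at one loop.
We also prove that the operator itself can never vanish.
Finally, we estimate the surviving Higgsino diagrams, including those omitted in that search.
For a 3~TeV spectrum they give $\tau(p\to K^+\bar\nu)\simeq5\times10^{37}$, $6\times10^{35}$ and $7\times10^{33}$ years at $\tan\beta=3,10,30$.
At $\tan\beta=50$ the limits are met if the Higgsino mass is lowered to about 400~GeV.

\section{Introduction}

Supersymmetric (SUSY) $SU(5)$ grand unified theories (GUTs)~\cite{GG,SUSYGUT} explain the quantum numbers of quarks and leptons and the convergence of the gauge couplings.
Their main difficulty is the pair of dimension-five operators $QQQL$ and $E^cU^cU^cD^c$ generated by colored Higgs exchange~\cite{dim5}.
For TeV-scale superpartners, the minimal model~\cite{GotoNihei,MurayamaPierce} falls far short of the Super-Kamiokande limit $\tau(p\to K^+\bar\nu)>5.9\times10^{33}$ years~\cite{SKK}.

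Higgs fields in ${\bf 45}+\ov{\bf 45}$ correct the fermion mass relations~\cite{GJ} and allow cancellations among the colored Higgs contributions.
Nath and Syed~\cite{NathSyed} proposed such a cancellation for Yukawa matrices proportional to those of ${\bf 5}+\ov{\bf 5}$, an assumption that makes the charged lepton and down-type quark masses proportional.
Wu and Zhang~\cite{WuZhang} fitted the masses with flavor-diagonal couplings, and found that suppressing one mode can enhance others.
Neither ansatz incorporates the flavor antisymmetry of the ${\bf 10}\,{\bf 10}\,{\bf 45}$ coupling.
The general flavor structure was explored by Haba, Ikemoto, Shimizu and Yamada~\cite{HISY}, who minimized the $p\to K^+\bar\nu$ width over 33 parameters with the Adam optimizer.
A fraction of their samples exceeded the limit, the optimized lifetime fell sharply with $\tan\beta$, and the other decay modes were left open.

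Related suppressions are known in other settings.
They use Planck-suppressed operators~\cite{ECW,Ellis}, sfermion mixing~\cite{Bajc}, or, in renormalizable $SO(10)$, a joint tuning of the Yukawa and colored Higgs mass matrices that makes the amplitudes proportional to the up quark Yukawa coupling~\cite{HabaYamada}.

In this paper we keep the field content and superpotential of Ref.~\cite{HISY} and obtain three results.
\begin{enumerate}
\item The global minimum of the width studied in Ref.~\cite{HISY} is zero at all four values of $\tan\beta$.
\item The $QQQL$ operator cannot vanish identically if the fermion masses are realistic.
\item It can nevertheless be made harmless in every nucleon decay channel, for all lepton flavors at once, while the leading $E^cU^cU^cD^c$ amplitude is cancelled as well.
\end{enumerate}
The third result borrows two familiar ideas: a zero in the inverse triplet mass matrix~\cite{BabuBarr,NathSyed}, and the use of flavor mixing to rotate proton decay away~\cite{Nandi}.
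The new ingredient is a cancellation between isospin-singlet and isospin-triplet colored Higgs exchange whose remainder violates strangeness by two units.

The paper proceeds as follows.
Section~\ref{sec:model} defines the model and the decay amplitudes.
Section~\ref{sec:analysis} derives the three results.
Section~\ref{sec:results} gives explicit parameters and estimates the remaining lifetimes.
Section~\ref{sec:summary} summarizes the results and their limitations.

\section{Model}
\label{sec:model}

\subsection{Model Definition}

The superpotential of Ref.~\cite{HISY} is
\begin{align}
W&=(Y_5)_{ij}{\bf 10}^i{\bf 10}^j{\bf 5}_H+(Y_{45})_{ij}{\bf 10}^i{\bf 10}^j{\bf 45}_H
+(Y_{\ov5})_{ij}{\bf 10}^i\ov{\bf 5}^j\ov{\bf 5}_H+(Y_{\ov{45}})_{ij}{\bf 10}^i\ov{\bf 5}^j\ov{\bf 45}_H\nn\\
&+m\,{\bf 5}_H\ov{\bf 5}_H+M\,{\bf 45}_H\ov{\bf 45}_H+\lambda\,{\bf 24}_H{\bf 5}_H\ov{\bf 5}_H
+\kappa\,{\bf 24}_H{\bf 5}_H\ov{\bf 45}_H+\kappa'\,{\bf 24}_H\ov{\bf 5}_H{\bf 45}_H\nn\\
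&+\lambda_a({\bf 24}_H{\bf 45}_H\ov{\bf 45}_H)_a+\lambda_b({\bf 24}_H{\bf 45}_H\ov{\bf 45}_H)_b ,
\end{align}
with $Y_5$ symmetric and $Y_{45}$ antisymmetric.
We write $\langle{\bf 24}_H\rangle=w\,{\rm diag}(2,2,2,-3,-3)$, where $w=v/\sqrt{30}$ and $v=2.8\times10^{16}$~GeV.
With $B=\sqrt5\kappa v/4$ and $B'=\sqrt5\kappa'v/4$, the mass matrices of the doublets and of the $({\bf 3},{\bf 1},-\frac13)$ fields are
\begin{align}
{\cal M}_{\rm doublet}=\begin{pmatrix}m-3\lambda w&-B\\-B'&M_2\end{pmatrix},\qquad
{\cal M}_{\rm triplet}=\begin{pmatrix}m+2\lambda w&-\frac{2}{\sqrt3}B\\-\frac{2}{\sqrt3}B'&M_1\end{pmatrix}.
\end{align}
The $({\bf 3},{\bf 3},-\frac13)$ and $(\ov{\bf 3},{\bf 1},\frac43)$ fields have masses $M_3$ and $M_4$. Here
\begin{align}
M_1&=M-\tfrac14(2\lambda_a-3\lambda_b)w,& M_2&=M-\tfrac18(14\lambda_a+19\lambda_b)w,\nn\\
M_3&=M-\tfrac12(6\lambda_a+\lambda_b)w,& M_4&=M+(2\lambda_a-3\lambda_b)w .
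\end{align}
We take $\kappa,\kappa',M_2,M_3,M_4$ and $\det{\cal M}_{\rm triplet}$ to be nonzero.
A light pair of doublets requires $m-3\lambda w=BB'/M_2$.
The components of $H_u$ in ${\bf 5}_H,{\bf 45}_H$ and of $H_d$ in $\ov{\bf 5}_H,\ov{\bf 45}_H$ are then the unit vectors
$(U_{11},U_{12})\propto(M_2,B)$ and $(V_{11},V_{21})\propto(M_2,B')$.

\subsection{Expressions of the GUT Yukawa couplings}

Let $Y_u,Y_d,Y_E$ be the coefficients of $Q^iU^{cj}H_u$, $Q^iD^{cj}H_d$, $E^{ci}L^jH_d$ at the GUT scale, and define
\begin{align}
S=\tfrac12(Y_u+Y_u^T),\quad A=\tfrac12(Y_u-Y_u^T),\quad H=\tfrac14(3Y_d+Y_E),\quad G=\tfrac14(Y_d-Y_E).
\end{align}
The matching conditions of Ref.~\cite{HISY} become
\begin{align}
Y_5=-\frac{S}{2U_{11}},\quad Y_{45}=-\sqrt{\frac32}\frac{A}{U_{12}},\quad
Y_{\ov5}=-\frac{\sqrt2H}{V_{11}},\quad Y_{\ov{45}}=-\frac{2\sqrt3G}{V_{21}}.
\end{align}

We denote the unit flavor vector of a mass eigenstate by its name: $u,c,t,d,s,b$ for the left-handed quarks, $u_R,d_R,\dots$ for the singlet quarks, and $\alpha_L,\alpha_R$ ($\alpha=e,\mu,\tau$) for the leptons.
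Parentheses denote contraction without complex conjugation, as in $S(u,d)=S_{ij}u^id^j$ and $q(s)=q_is^i$.
We use the basis of ${\bf 10}^i$ in which $u,c,t$ are the coordinate vectors, so that $d,s,b$ are the columns of the CKM matrix.
Phases are chosen so that $V_{ud},V_{cd},V_{td},V_{cs},V_{tb}>0$.

The masses and mixings are reproduced by any $Y_u$ with $Y_uY_u^\dagger={\rm diag}(y_u^2,y_c^2,y_t^2)$ and any $Y_E$ with singular values $y_e,y_\mu,y_\tau$.
This is the freedom described by the unitary matrices $U_u,U_e,V_e$ in Ref.~\cite{HISY}.

\subsection{Dimension-five operators contributing to nucleon decay}

The $({\bf 3},{\bf 1},-\frac13)$ fields $T_5,T_{45}$ and their partners couple as
\begin{align}
W\supset\ &T_5\frac{S_{ij}}{U_{11}}\left(\tfrac12Q^iQ^j+E^{ci}U^{cj}\right)+T_{45}\frac{\sqrt3A_{ij}}{U_{12}}E^{ci}U^{cj}\nn\\
&-\ov T_5\frac{H_{kl}}{V_{11}}\left(Q^kL^l+U^{ck}D^{cl}\right)+\ov T_{45}\frac{\sqrt3G_{kl}}{V_{21}}\left(Q^kL^l-U^{ck}D^{cl}\right).
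\end{align}
Integrating out all colored Higgs fields gives
\begin{align}
W_5&=\tfrac12(C_{5L})_{ijkl}(Q^iQ^j)(Q^kL^l)+\tfrac12(C_{5R})_{ijkl}E^{ci}U^{cj}U^{ck}D^{cl},\\
(C_{5L})_{ijkl}&=N\left[S_{ij}(\xi H-2G)_{kl}+\rho\,(G_{il}A_{kj}+G_{jl}A_{ki})\right],\label{c5l}\\
(C_{5R})_{ijkl}&=N\left[\left\{S_{ij}(\xi H+2G)_{kl}+A_{ij}(2H+\sigma G)_{kl}-(j\leftrightarrow k)\right\}+\omega\,G_{il}A_{jk}\right],\label{c5r}
\end{align}
where
\begin{align}
&N=\frac{M_2}{U_{11}V_{11}\det{\cal M}_{\rm triplet}},\qquad \xi=\frac{M_1}{M_2},\qquad \sigma=3+\frac{15\lambda wM_2}{BB'},\nn\\
&\rho=(\sigma\xi-4)\frac{M_2}{M_3},\qquad \omega=-2(\sigma\xi-4)\frac{M_2}{M_4}.\label{coeffs}
\end{align}
Since $\sigma\xi-4=3\det{\cal M}_{\rm triplet}/(BB')$, the coefficient $\rho$ is nonzero.

The $\rho$ and $\omega$ terms come from $({\bf 3},{\bf 3},-\frac13)$ and $(\ov{\bf 3},{\bf 1},\frac43)$ exchange.
Their flavor structures are those of Ref.~\cite{HISY}, and their numerical factors are fixed by the limit $v\to0$ at fixed Yukawa couplings.
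The product ${\bf 10}\times{\bf 10}\times{\bf 10}\times\ov{\bf 5}$ contains two singlets, which are spanned by flavor permutations of the ${\bf 5}$-exchange operator.
Hence every $SU(5)$-invariant operator obeys $(C_{5R})_{ijkl}=(C_{5L})_{ijkl}-(C_{5L})_{ikjl}$.
For the $\rho$ term, the right-hand side is
\begin{align}
N\rho\,(A_{ij}G_{kl}-A_{ik}G_{jl}-2G_{il}A_{jk}).
\end{align}
Exchange of $T_{45}$ supplies the first two terms with coefficient $3/(U_{12}V_{21}M)$.
Restoring the individual masses, we find $N\rho=3/(U_{12}V_{21}M_3)$ and $N\omega=-6/(U_{12}V_{21}M_4)$, which is Eq.~(\ref{coeffs}).

The expressions printed in Ref.~\cite{HISY} correspond to $C_{5L}\to2C_{5L}$, $\rho\to\rho/2$, $\omega\to-2\omega$.
All three results of Section~\ref{sec:analysis} hold for either set.
Only the values of $\lambda_b/\lambda_a$ and $\lambda$ required in Sections~\ref{sec:LLLL} and \ref{sec:RRRR} change.

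\subsection{Calculation of the partial widths}

A totally symmetric part of $C_{5L}$ drops out of $W_5$, because three color-antisymmetrized doublets cannot also be antisymmetrized in isospin.
The physical content of $C_{5L}$ is
\begin{align}
X_{ijkl}=(C_{5L})_{ijkl}-(C_{5L})_{kjil}.
\end{align}
The $p\to K^+\bar\nu$ width of Ref.~\cite{HISY}, which we call $\Gamma_0$, includes Wino dressing and the stop--stau Higgsino loop.
It is proportional to $\sum_\alpha|{\cal A}_\alpha|^2$, where
\begin{align}
{\cal A}_\alpha&=K^L_\alpha\left[c_1X(u,d,s,\alpha_L)+c_2X(u,s,d,\alpha_L)\right]\nn\\
&\quad+\delta_{\alpha\tau}K^R\left[c_1V_{ts}^*\,C_{5R}(\tau_R,t_R,u_R,d_R)+c_2V_{td}^*\,C_{5R}(\tau_R,t_R,u_R,s_R)\right].\label{gamma0}
\end{align}
Here $c_1=1+D/3+F=1.727$ and $c_2=2D/3=0.533$ are chiral Lagrangian factors.
The values of the loop and renormalization group (RG) factors $K^L_\alpha,K^R$ will not be needed.

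Once $\Gamma_0$ is cancelled, the other one-loop diagrams matter.
As in the benchmark of Ref.~\cite{HISY}, we take a common sfermion mass $\tilde m$ and neglect electroweak breaking inside the loop.
The two $U^c$ fields in $E^cU^cU^cD^c$ have different flavors, so gaugino dressing leaves a charm or top quark and does not contribute.
In Higgsino dressing, one $U^c$ is the external $u_R$.
The other is a stop or scharm that turns into a left-handed quark $x=d,s$.
The relevant coefficients are therefore
\begin{align}
R(\alpha,\psi_x,f)=C_{5R}(\alpha_R,\psi_x,u_R,f_R),\qquad \psi_x=t_R+h_xc_R,\qquad h_x=\frac{y_cV_{cx}^*}{y_tV_{tx}^*}\,e^{4I_t},
\end{align}
with $f=d,s,b$ and GUT-scale couplings in $h_x$.
The factor with $I_t=\int d\ln\mu\;y_t^2/16\pi^2$ accounts for the wave-function renormalization of $t_R$ at its two vertices.

The second scalar in the loop is a slepton or a down-type squark.
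Summing the standard Higgsino diagram~\cite{GotoNihei,HISY} over flavors gives, up to overall signs, the four-fermion coefficients
\begin{align}
C[(u_Rf_R)(x_L\nu_\alpha)]&=K\,y_tV_{tx}^*\;y_\alpha R(\alpha,\psi_x,f),\label{cnu}\\
C[(u_Lx_L)(u_R\alpha_R)]&=K\,y_tV_{tx}^*\sum_fV_{uf}\,y_fR(\alpha,\psi_x,f),\label{cch}\\
K&=A_{LR}A_R\,\frac{\mu_H}{16\pi^2\tilde m^2}\,\frac{1-r+r\ln r}{(1-r)^2},\qquad r=\frac{\mu_H^2}{\tilde m^2}.\label{K}
\end{align}
The explicit couplings are evaluated at the SUSY scale, $\mu_H$ is the Higgsino mass, and $A_R,A_{LR}$ are the RG factors above and below that scale.
For a meson of mass $m_P$ and form factors $W_0$, the width is
\begin{align}
\Gamma=\frac{m_N}{32\pi}\left(1-\frac{m_P^2}{m_N^2}\right)^2\left|\sum W_0\,C\right|^2 .\label{width}
\end{align}

\section{Analytic Solutions for Yukawa Couplings}
\label{sec:analysis}

We use the inputs of Ref.~\cite{HISY}, collected in Table~\ref{tab:input}.
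In our phase convention, their CKM matrices have $V_{ud}\simeq V_{cs}\simeq0.974$, $V_{us}\simeq-0.225$ and $\arg V_{ts}\simeq23.6^\circ$.

\begin{table}[t]
\centering
\caption{Inputs from Ref.~\cite{HISY}. The last two rows are at 3~TeV and the others at the GUT scale.}
\label{tab:input}
\begin{tabular}{c|cccc}
\hline\hline
&$\tan\beta=3$&$10$&$30$&$50$\\ \hline
$10^6y_u$&3.00&2.75&2.74&2.77\\
$10^3y_c$&1.54&1.41&1.41&1.43\\
$y_t$&0.547&0.483&0.488&0.516\\
$10^5y_d$&1.55&4.95&15.6&30.0\\
$10^4y_s$&3.08&9.86&31.0&59.8\\
$y_b$&0.0175&0.0555&0.181&0.389\\
$10^6y_e$&6.37&20.3&64.0&123\\
$10^3y_\mu$&1.34&4.29&13.5&26.0\\
$y_\tau$&0.0229&0.0733&0.240&0.516\\ \hline
$V_{cd}$&0.225&0.225&0.2242&0.2242\\
$10^3V_{td}$&8.18&8.28&8.17&7.86\\
$|V_{ts}|$&0.0392&0.0397&0.0392&0.0377\\
$10^3|V_{ub}|$&3.53&3.57&3.52&3.39\\ \hline
$y_t(\mu_{\rm SUSY})$&0.844&0.805&0.801&0.801\\
$y_\tau(\mu_{\rm SUSY})$&0.0325&0.103&0.308&0.514\\
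\hline\hline
\end{tabular}
\end{table}

\subsection{An exact zero of $\Gamma_0$ in the original parameter range}
\label{sec:box}

Ref.~\cite{HISY} allows $\lambda,\kappa,\kappa',\lambda_a,\lambda_b\in[0.1,1]$ and $M\in[0.5,5]\times10^{16}$~GeV. Within this range we take
\begin{align}
\lambda=\kappa=\kappa'=\lambda_a=\lambda_b=1,\qquad M=\tfrac{31}{16}w=0.99\times10^{16}~{\rm GeV}.
\end{align}
Then $M_1=-M_2=\frac{35}{16}w$, $\xi=-1$ and $\sigma=-\frac12$, and all colored Higgs fields are massive.
We choose
\begin{align}
Y_u={\rm diag}(y_u,y_c,y_t),\quad \tau_R=c,\quad e_R=u\cos\vartheta-t\sin\vartheta,\quad \mu_R=u\sin\vartheta+t\cos\vartheta .
\end{align}
Since $A=0$ and $S(\tau_R,t_R)=S(\tau_R,u_R)=0$, the second line of Eq.~(\ref{gamma0}) vanishes.
Since $\xi H-2G=\frac14(Y_E-5Y_d)$, the first line is proportional to $(Y_E-5Y_d)(\phi,\alpha_L)$, where
\begin{align}
\phi=u+\delta,\qquad \delta=-\frac{y_u\,(c_1V_{ud}\,s+c_2V_{us}\,d)}{(c_1+c_2)\,S(d,s)} .
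\end{align}
A unitary rotation of the lepton doublets is still free.
It can align the rows $Y_E(\phi,\cdot)$ and $5Y_d(\phi,\cdot)$ whenever their norms are equal.

For all four columns of Table~\ref{tab:input}, $|S(d,s)|>0.31y_c$, and hence $\|\delta\|<0.005$.
Using $\|Y_d(u,\cdot)\|^2=\sum_f|V_{uf}|^2y_f^2$ and $\|Y_d(\delta,\cdot)\|<0.005y_s$, we obtain
\begin{align}
0.34\,y_\mu<5\,\|Y_d(\phi,\cdot)\|<0.38\,y_\mu .
\end{align}
The norm $\|Y_E(\phi,\cdot)\|$ is continuous in $\vartheta$.
It is below $y_e+0.005y_\tau<0.11y_\mu$ at $\vartheta=0$, and above $0.99y_\mu$ at $\vartheta=\pi/2$.
The two norms therefore agree at some intermediate angle, and there
\begin{align}
\Gamma_0=0\qquad{\rm for}\quad\tan\beta=3,\,10,\,30,\,50 .
\end{align}
Thus the logarithmic loss function of Ref.~\cite{HISY} is unbounded below, and the $\tan\beta$ dependence reported there is not a property of the global optimum.
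This solution does not control the other channels, to which we now turn.

\subsection{The $QQQL$ operator cannot vanish}
\label{sec:nogo}

We show that $X=0$ and $\det Y_u\neq0$ imply $Y_E\propto Y_d$, which the observed masses exclude.
Fix the lepton index, and let $p$ and $g$ be the corresponding columns of $\xi H-2G$ and $G$. Then
\begin{align}
X_{ijk}/N=S_{ij}p_k-S_{kj}p_i+\rho\,(g_iA_{kj}-g_kA_{ij}+2g_jA_{ki}).\label{Xcol}
\end{align}
If $A=0$, then $S$ is invertible.
Contracting the index $i$ with a nonzero vector annihilated by $p$ gives $p=0$.
This holds for every column, so $(3\xi-2)Y_d+(\xi+2)Y_E=0$.

If $A\neq0$, let $\chi$ be its null vector, and put $\nu=S\chi=Y_u\chi\neq0$.
Contracting Eq.~(\ref{Xcol}) with $\chi^i$ gives
\begin{align}
\nu_jp_k-p(\chi)S_{kj}+\rho\,g(\chi)A_{kj}=0,\label{contracted}
\end{align}
whose symmetric part is $2p(\chi)S=\nu p^T+p\nu^T$.
If $p(\chi)=0$, this forces $p=0$.
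Otherwise, a further contraction with $\chi$ gives $\nu\propto p$, and so $S\propto pp^T$.
In both cases the $S$ terms of Eq.~(\ref{Xcol}) cancel, and Eq.~(\ref{contracted}) reduces to $g(\chi)=0$.
This is equivalent to $g_iA_{jk}+g_jA_{ki}+g_kA_{ij}=0$, so that $X_{ijk}=3N\rho\,g_jA_{ki}$.
Hence $g=0$ for every column, which means $Y_E=Y_d$.

\subsection{A $QQQL$ operator that cannot mediate nucleon decay}
\label{sec:LLLL}

Up to normalization, one combination $Q_n=n_iQ^i$ of the quark doublets contains neither $u_L$ nor $d_L$:
\begin{align}
n=(0,-\epsilon,1),\qquad \epsilon=V_{td}/V_{cd},\qquad n(u)=n(d)=0 .
\end{align}
Suppose that, for some vectors $a,q,\ell$ and numbers $\zeta,z$,
\begin{align}
S&=\zeta\,(aq^T+qa^T)+z\,nn^T,\qquad A=aq^T-qa^T,\label{texU}\\
Y_E&=Y_d+q\,\ell^T .\label{texE}
\end{align}
Sections~\ref{sec:up} and \ref{sec:lepton} show that these forms fit the masses and mixings exactly.
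In the Higgs sector we impose $\xi=0$ and $\rho=-2\zeta/3$. By Eq.~(\ref{coeffs}), this means
\begin{align}
M=\tfrac14(2\lambda_a-3\lambda_b)w,\qquad \frac{\lambda_b}{\lambda_a}=\frac{2\zeta-6}{15-\zeta}.\label{texH}
\end{align}

Inserting $\xi=0$, $G=-q\ell^T/4$ and Eq.~(\ref{texU}) into Eq.~(\ref{c5l}), we find
\begin{align}
(C_{5L})_{ijkl}=\frac{N}{4}\left[(2\zeta+\rho)(a_iq_jq_k+q_ia_jq_k)-2\rho\,q_iq_ja_k+2z\,n_in_jq_k\right]\ell_l .
\end{align}
For $\rho=-2\zeta/3$ we have $2\zeta+\rho=-2\rho$.
The terms containing $a$ are then totally symmetric and drop out.
With $Q_q=q_iQ^i$ and $L_\ell=\ell_lL^l$, the whole operator is
\begin{align}
W_{5L}=\frac{Nz}{4}\,(Q_nQ_n)(Q_qL_\ell).\label{main}
\end{align}

The only light quark in $Q_n$ is the strange quark.
Gaugino dressing with flavor-universal sfermion masses preserves the flavor vector $n$.
Higgsino dressing converts the scalar in $Q_n$ into $u_R$ or $d_R$ with coefficient $y_un(u)$ or $y_dn(d)$, and both vanish.
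Every resulting operator with three light quarks therefore contains two strange quarks.
Since two kaons are heavier than a nucleon, {\it all one-loop nucleon decay amplitudes induced by $QQQL$ vanish}.
This statement does not depend on the lepton flavor, the gaugino and Higgsino masses, or the hadronic matrix elements.

Supersymmetric running acts only through linear redefinitions of the fields, so it preserves the factorized form of Eq.~(\ref{main}).
It also preserves $n(u)=n(d)=0$ when $y_u$ and $y_d$ are neglected in the running, because $u$ and $d$ are then the null directions of $Y_u$ and $Y_d$ at every scale.

\subsection{The up-type quark sector}
\label{sec:up}

We take
\begin{align}
Y_u={\rm diag}(-y_u,y_c,y_t)\,\Omega^T,\qquad
\Omega_{ij}=\frac{(1-|\vec r\,|^2)\delta_{ij}+2r_ir_j+2\varepsilon_{ijk}r_k}{1+|\vec r\,|^2},\label{Yu}
\end{align}
with $\vec r$ real.
The matrix $\Omega$ is a rotation whose columns are $u_R,c_R,t_R$, so the quark masses and the CKM matrix are exact for any $\vec r$.
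We require $Y_u^{-1}n=(Y_u^T)^{-1}n\equiv\chi$, which in components reads
\begin{align}
y_c\Omega_{23}=y_t\Omega_{32},\qquad \epsilon\,(\Omega_{21}+\delta_c\Omega_{12})=\Omega_{31}+\delta_t\Omega_{13},\qquad \delta_{c,t}=y_u/y_{c,t}.
\end{align}
With $\gamma=(y_t-y_c)/(y_t+y_c)$, these equations become
\begin{align}
r_1=\gamma r_2r_3,\qquad
\epsilon r_3\left[\gamma(1+\delta_c)r_2^2-(1-\delta_c)\right]=r_2\left[\gamma(1+\delta_t)r_3^2+1-\delta_t\right].\label{quad}
\end{align}
The second is a quadratic in $r_2$ with positive discriminant.
We set $r_3=\theta/2$ with $0<\theta\ll1$ and take the root $r_2\simeq-\epsilon\theta/2$. Then
\begin{align}
\Omega_{12}\simeq-\Omega_{21}\simeq\theta,\qquad \Omega_{13}\simeq-\Omega_{31}\simeq\epsilon\theta,\qquad \Omega_{23}\simeq-\epsilon\theta^2 .
\end{align}

We now bring $Y_u$ to the form (\ref{texU}), which is an instance of the canonical form of a matrix under congruence~\cite{Horn}.
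By construction $A\chi=0$ and $S\chi=n$.
Also $n(\chi)\simeq\epsilon^2/y_c+1/y_t>0$, and we define $z=1/n(\chi)$.
The vector $\hat\chi=(A_{23},A_{31},A_{12})$ is parallel to $\chi$, with $\hat\chi\simeq-\frac12\theta y_cy_t\,\chi\neq0$.
For any $x$,
\begin{align}
\det(S+xA)=\det S+x^2S(\hat\chi,\hat\chi).\label{detid}
\end{align}
Since $\det Y_u<0$ and $S(\hat\chi,\hat\chi)>0$, we have $\det S\neq0$.

The matrix $S-z\,nn^T$ thus has rank two and annihilates $\chi$.
It is therefore the symmetrized product of two independent linear forms $a,q$ that vanish on $\chi$.
The matrix $A$ also annihilates $\chi$, so it is a nonzero multiple of their antisymmetrized product.
Rescaling $a$ yields Eq.~(\ref{texU}).

Both $\zeta$ and $q$ follow in closed form.
The matrix $S-\zeta A=2\zeta qa^T+z\,nn^T$ is singular, so Eq.~(\ref{detid}) gives $\zeta^2$.
We choose $\zeta>1$ by interchanging $a$ and $q$ if necessary.
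The first row and column of Eq.~(\ref{texU}) do not involve $n$, and they give $q$:
\begin{align}
\zeta^2=1+\frac{y_uy_cy_t}{S(\hat\chi,\hat\chi)},\qquad q\propto(\zeta-1)\,Y_u(\cdot,u)-(\zeta+1)\,Y_u(u,\cdot).\label{zq}
\end{align}
The row $Y_u(u,\cdot)=-y_uu_R$ is a combination of $a$ and $q$, so we can also write
\begin{align}
A=a_0\,(q\,u_R^T-u_R\,q^T).\label{a0}
\end{align}

Normalizing $q=(q_u,q_c,1)$ and expanding these exact expressions, we obtain
\begin{align}
&\zeta^2-1\simeq\frac{4y_u}{\theta^2(y_c+\epsilon^2y_t)},\qquad z\simeq\frac{y_cy_t}{y_c+\epsilon^2y_t},\qquad a_0\simeq\tfrac12\theta\epsilon y_t,\nn\\
&q_c\simeq\frac{y_c}{\epsilon y_t},\qquad q_u\simeq\frac{2y_u}{(\zeta-1)\theta\epsilon y_t},\qquad q(u_R)\simeq\frac{\zeta-1}{\zeta+1}\,q_u .\label{expand}
\end{align}
We will use $\zeta=16/3$, which is reached at $\theta\simeq0.014$.
The relative corrections to Eq.~(\ref{expand}) are then of order $\theta^2$ and $y_u/y_c$, below one percent.

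\subsection{The charged lepton sector}
\label{sec:lepton}

Eq.~(\ref{texE}) states that $Y_E(x,\cdot)=Y_d(x,\cdot)$ on the plane $q(x)=0$.
Let $\eta_1\le\eta_2$ be the singular values of $Y_d$ restricted to this plane.
The min-max principle gives $y_d\le\eta_1\le y_s$ and $\eta_2\le y_b$.
The vector $q(b)\,s-q(s)\,b$ lies in the plane, so $\eta_2\ge y_b|q(s)|/\|q\|$.

From Eq.~(\ref{expand}), $|q(s)|=|q_uV_{us}+q_cV_{cs}+V_{ts}|\simeq0.11$ and $\|q\|\simeq1.003$, whereas $y_\mu/y_b<0.078$.
Hence, for all four values of $\tan\beta$,
\begin{align}
y_e<\eta_1<y_\mu<\eta_2<y_\tau .\label{interlace}
\end{align}

The rest is the standard inverse problem for a rank-one perturbation~\cite{Thompson}.
In orthonormal bases adapted to the plane, the general matrix of the form (\ref{texE}) is
\begin{align}
Y_E=\begin{pmatrix}\eta_1&0&0\\0&\eta_2&0\\ \beta_1&\beta_2&\beta_3\end{pmatrix}.
\end{align}
With $\eta_3=0$, the characteristic polynomial of $Y_E^\dagger Y_E$ is $\prod_j(x-\eta_j^2)-\sum_i|\beta_i|^2\prod_{j\neq i}(x-\eta_j^2)$.
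Evaluating it at $x=\eta_i^2$ shows that it equals $\prod_\alpha(x-y_\alpha^2)$ if and only if
\begin{align}
|\beta_i|^2=-\frac{\prod_\alpha(\eta_i^2-y_\alpha^2)}{\prod_{j\neq i}(\eta_i^2-\eta_j^2)}\qquad(i=1,2,3).\label{beta}
\end{align}
All three expressions are positive by Eq.~(\ref{interlace}).
The charged lepton masses are therefore reproduced exactly, for arbitrary phases of $\beta_i$.
This completes the construction of Eq.~(\ref{main}).

\subsection{The $E^cU^cU^cD^c$ operator}
\label{sec:RRRR}

Eq.~(\ref{texU}) implies $S_{ij}q_k-S_{ik}q_j=\zeta q_iA_{jk}+zn_i(n_jq_k-n_kq_j)$ and $A_{ij}q_k-A_{ik}q_j=-q_iA_{jk}$.
With $\xi=0$ and $H=Y_d-G$, Eq.~(\ref{c5r}) becomes
\begin{align}
\frac{(C_{5R})_{ijkl}}{N}=-\frac{\ell_l}{4}\left[\tilde\sigma\,q_iA_{jk}+2z\,n_i(n_jq_k-n_kq_j)\right]+2\left[A_{ij}(Y_d)_{kl}-A_{ik}(Y_d)_{jl}\right],
\end{align}
where $\tilde\sigma=2\zeta+2+\omega-\sigma$.
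For $\psi$ orthogonal to $u_R$, and with $\ell_f=\ell(f_R)$, Eq.~(\ref{a0}) gives
\begin{align}
\frac{R(\alpha,\psi,f)}{N}=&-\frac{\ell_f}{4}\Big\{\tilde\sigma a_0\,q(\psi)\,q(\alpha_R)+2z\left[n(\psi)q(u_R)-n(u_R)q(\psi)\right]n(\alpha_R)\Big\}\nn\\
&-2a_0\Big\{(u_R^T\alpha_R)\,q(\psi)\,Y_d(u_R,f_R)+\left[q(\alpha_R)-(u_R^T\alpha_R)\,q(u_R)\right]Y_d(\psi,f_R)\Big\}.\label{R}
\end{align}

At $\xi=0$, the coupling $\lambda$ does not enter $N$, $\rho$ or $\omega$, and it enters $\tilde\sigma$ linearly.
It can thus be adjusted, in general to a complex value, without disturbing Eq.~(\ref{main}).
The coefficient of $\tilde\sigma$ in ${\cal A}_\tau$ is proportional to $q(t_R)\,q(\tau_R)\,(c_1V_{ts}^*\ell_d+c_2V_{td}^*\ell_s)$.
It is nonzero for the solutions of Section~\ref{sec:results}, which have $q(t_R)\simeq q(\tau_R)\simeq1$ and $|c_1V_{ts}\ell_d|\simeq2|c_2V_{td}\ell_s|$.
One value of $\lambda$ therefore gives $\Gamma_0=0$ together with the vanishing of all $QQQL$ amplitudes.

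\section{Numerical Results}
\label{sec:results}

The numbers in this section are leading-order evaluations of the formulas above, and involve no scan or minimization.
We choose
\begin{align}
\zeta=\tfrac{16}{3},\qquad \kappa=\kappa'=\lambda_a=1,\qquad \lambda_b=\tfrac{14}{29},\qquad M=\tfrac{4}{29}w=7.1\times10^{14}~{\rm GeV}.
\end{align}
This gives $(M_2,M_3,M_4)=(-80,-90,20)\,w/29$, $|N|=9.6\times10^{-17}~{\rm GeV}^{-1}$, $\omega=-32$ and $\tilde\sigma=-\frac{67}{3}+\frac{128}{29}\lambda$.
The parameter $M$ lies below the range of Ref.~\cite{HISY}, in which $\xi=0$ cannot be reached.
The colored Higgs masses are nevertheless at least $3.5\times10^{15}$~GeV.

We write $\ell_f=x_fy_f/q(f)$ and select a solution of Eq.~(\ref{beta}) with real $x_f$.
The parameters are listed in Table~\ref{tab:solution}.
They can be checked against the determinant of $Y_E$ and the traces of $(Y_E^\dagger Y_E)^{\pm1}$:
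\begin{align}
&\Delta\equiv1+\sum_fx_f=\frac{y_ey_\mu y_\tau}{y_dy_sy_b},\qquad
\sum_fy_f^2\left(1+2x_f+\frac{\|q\|^2x_f^2}{|q(f)|^2}\right)=\sum_\alpha y_\alpha^2,\nn\\
&\sum_f\frac{1}{y_f^2}\left(1-\frac{2x_f}{\Delta}+\frac{|q(f)|^2}{\Delta^2}\sum_{f'}\frac{x_{f'}^2}{|q(f')|^2}\right)=\sum_\alpha\frac1{y_\alpha^2}.
\end{align}
In all four cases $q(d)>0$, $q(b)\simeq0.996$, $\arg q(s)\simeq8^\circ$ and $|\ell_d/\ell_s|\simeq0.133$.
In the basis $(d,\,e^{-i\arg q(s)}s,\,b)$, the singlet leptons point approximately along
\begin{align}
e_R\simeq(0.977,-0.213,-0.001),\quad \mu_R\simeq(0.21,0.98,-0.05),\quad \tau_R\simeq(0.01,0.045,1).\label{leptons}
\end{align}

\begin{table}[t]
\centering
\caption{Parameters of the texture for $\zeta=16/3$. The imaginary part of $\lambda$ is of order $0.01$.}
\label{tab:solution}
\begin{tabular}{c|cccc}
\hline\hline
&$\tan\beta=3$&$10$&$30$&$50$\\ \hline
$\epsilon$&0.0364&0.0368&0.0364&0.0351\\
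$\theta$&0.0139&0.0139&0.0139&0.0140\\
$z$&0.372&0.330&0.334&0.357\\
$10^3q_u$&5.01&5.12&5.11&5.05\\
$q_c$&0.0774&0.0793&0.0793&0.0790\\
$q(d)$&0.0305&0.0311&0.0309&0.0305\\
$|q(s)|$&0.1113&0.1136&0.1130&0.1114\\ \hline
$x_d$&$-3.19$&$-3.23$&$-3.24$&$-3.24$\\
$x_s$&4.43&4.47&4.47&4.43\\
$x_b$&0.101&0.117&0.136&0.174\\
$|\ell_s|$&0.0123&0.0388&0.123&0.238\\
$|\ell_b/\ell_s|$&0.15&0.17&0.20&0.29\\ \hline
${\rm Re}\,\lambda$&0.9&0.9&0.8&0.7\\
${\cal C}$ [GeV$^{-1}$]&$8.6\times10^{-23}$&$2.5\times10^{-22}$&$8.0\times10^{-22}$&$1.6\times10^{-21}$\\
${\cal U}$ [GeV$^{-2}$]&$2.7\times10^{-32}$&$2.4\times10^{-31}$&$2.3\times10^{-30}$&$7.7\times10^{-30}$\\
\hline\hline
\end{tabular}
\end{table}

We next evaluate Eq.~(\ref{R}).
The running of $V_{ts}$ at small $\tan\beta$ in Ref.~\cite{HISY} gives $e^{I_t}\simeq1.08$.
Thus $h_d=q_ce^{4I_t}\simeq0.107$, $h_s\simeq0.905\,e^{i23.6^\circ}h_d$, and $|h_d-h_s|\simeq0.043$.
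To leading order, $n(\psi_x)=1-\epsilon h_x$, $q(\psi_x)=1+q_ch_x$ and $n(u_R)=0$.

Because we now include the scharm loop, we fix $\lambda$ by $R(\tau,\psi_s,d)=0$ instead of $\Gamma_0=0$.
This shifts $\tilde\sigma$ by about one percent, to
\begin{align}
\tilde\sigma\simeq-2(\zeta-1)\frac{q_c}{\epsilon}\left[1-(q_c+\epsilon)h_s\right].
\end{align}
The first line of Eq.~(\ref{R}) then reduces to
\begin{align}
-\frac z2\,q(u_R)\,\ell_f\left[\tilde n(\alpha_R)-(q_c+\epsilon)(h_x-h_s)\,q(\alpha_R)\right],\qquad \tilde n=n-\frac{n(\tau_R)}{q(\tau_R)}\,q .
\end{align}
Eq.~(\ref{leptons}) gives $\tilde n(\mu_R)\simeq-(q_c+\epsilon)e^{-i8^\circ}$, $|\tilde n(e_R)|\lesssim0.01$ and $q(\mu_R)\simeq0.07$.
In units of
\begin{align}
{\cal C}=\tfrac12|N|\,z\,q(u_R)\,(q_c+\epsilon)\,|\ell_s| ,
\end{align}
the second line of Eq.~(\ref{R}) is governed by $2a_0y_s|N|/{\cal C}\simeq0.09$ and $2a_0q(\mu_R)y_b|N|/{\cal C}\simeq0.36$--$0.42$.
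Up to a common phase, we obtain
\begin{align}
R(\mu,\psi_x,f)/{\cal C}&\simeq e^{-i8^\circ}\ell_f/|\ell_s|\qquad(f=d,s),\nn\\
|R(\mu,\psi_x,b)|/{\cal C}&\simeq\left|e^{-i8^\circ}\ell_b/|\ell_s|-2a_0q(\mu_R)y_b|N|/{\cal C}\right|<0.25,\nn\\
|R(\tau,\psi_d,s)|/{\cal C}&\simeq\left|e^{-i8^\circ}(h_d-h_s)-0.09\,(V_{ts}^*+h_dV_{cs})\right|\simeq0.04,\nn\\
|R(\tau,\psi_d,d)|/{\cal C}&\simeq0.133\times0.043,\qquad |R(e,\psi_x,f)|/{\cal C}\lesssim0.11 .\label{residual}
\end{align}

For $\mu_H=\tilde m=3$~TeV we use $A_{LR}=1.59$ and $A_R=2.75$, the latter at the upper end of the values in Ref.~\cite{HISY}.
This gives $K=4.6\times10^{-6}~{\rm GeV}^{-1}$.
At the SUSY scale, $|V_{ts}|=0.0428$, $|V_{td}/V_{ts}|=0.209$, $|V_{ub}|\simeq0.0039$, and $(y_\tau,y_d,y_s,y_b)/y_\mu\simeq(17,\,0.021,\,0.42,\,22)$~\cite{HISY,Antusch}.
By the triangle inequality, the sum in Eq.~(\ref{cch}) is below $0.12\,y_\mu{\cal C}$ for $\alpha=\mu$.

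We use the lattice form factors $W_0$ of Ref.~\cite{Aoki}, in GeV$^2$:
\begin{align}
&\langle K^+|(ud)_Rs_L|p\rangle=-0.134,\quad \langle K^+|(us)_Rd_L|p\rangle=-0.049,\quad \langle K^+|(ds)_Ru_L|p\rangle=-0.054,\nn\\
&\langle K^0|(us)_Ru_L|p\rangle=0.103,\quad \langle\pi^0|(ud)_Ru_L|p\rangle=-0.131 .
\end{align}
The others follow from parity and isospin.
In units of ${\cal U}\times{\rm GeV}^2$, where ${\cal U}=Ky_t|V_{ts}|y_\mu{\cal C}$, the amplitudes $|\sum W_0C|$ are
\begin{align}
K^+\bar\nu_\mu:&\ \ |0.134\cdot0.133\,e^{-i15.6^\circ}-0.049\cdot0.209|=0.0084, & K^+\bar\nu_\tau:&\ \ 0.0070,\nn\\
K^0\bar\nu_\mu:&\ \ |0.134\cdot0.133\,e^{-i15.6^\circ}+0.054\cdot0.209|=0.0289, & K^0\bar\nu_\tau:&\ \ 0.0077,\nn\\
\pi^+\bar\nu_\mu:&\ \ \sqrt2\cdot0.131\cdot0.209\cdot0.133=0.0052, & \pi^+\bar\nu_\tau:&\ \ 0.0038,\nn\\
K^0\mu^+:&\ \ <0.103\cdot0.12=0.0124, & \pi^0\mu^+:&\ \ <0.0033 .
\end{align}
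The $\bar\nu_e$ modes are negligible.
The $e^+$ rates lie more than an order of magnitude below the upper bounds on the $\mu^+$ rates.

\begin{table}[t]
\centering
\caption{Estimated dimension-five partial lifetimes in years for $\tilde m=3$~TeV. The Higgsino mass is 3~TeV, except in the column $50^*$, where it is 400~GeV. The two $\mu^+$ rows are lower bounds.}
\label{tab:life}
\small
\begin{tabular}{c|ccccc|c}
\hline\hline
Mode&$\tan\beta=3$&$10$&$30$&$50$&$50^*$&Limit\\ \hline
$p\to K^+\bar\nu$&$5\times10^{37}$&$6\times10^{35}$&$7\times10^{33}$&$6\times10^{32}$&$9\times10^{33}$&$5.9\times10^{33}$ \cite{SKK}\\
$n\to K^0\bar\nu$&$6\times10^{36}$&$8\times10^{34}$&$9\times10^{32}$&$8\times10^{31}$&$1\times10^{33}$&$7.8\times10^{32}$ \cite{SKK0}\\
$p\to\pi^+\bar\nu$&$8\times10^{37}$&$1\times10^{36}$&$1\times10^{34}$&$1\times10^{33}$&$1\times10^{34}$&$3.5\times10^{32}$ \cite{SKpi}\\
$n\to\pi^0\bar\nu$&$2\times10^{38}$&$2\times10^{36}$&$2\times10^{34}$&$2\times10^{33}$&$3\times10^{34}$&$1.4\times10^{33}$ \cite{SKpi}\\
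$p\to K^0\mu^+$&$3\times10^{37}$&$4\times10^{35}$&$5\times10^{33}$&$4\times10^{32}$&$7\times10^{33}$&$3.6\times10^{33}$ \cite{SKmuK}\\
$p\to\pi^0\mu^+$&$2\times10^{38}$&$3\times10^{36}$&$4\times10^{34}$&$3\times10^{33}$&$5\times10^{34}$&$1.6\times10^{34}$ \cite{SKmupi}\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:life} shows the lifetimes obtained from Eq.~(\ref{width}).
At $\tan\beta=3$ and $10$, every listed mode exceeds its limit by about two orders of magnitude or more.
At $\tan\beta=30$ the kaon modes lie just above the limits, and the margin is smaller than the hadronic uncertainty.
For instance, the chiral Lagrangian form factors used in Ref.~\cite{HISY} would roughly halve the $p\to K^+\bar\nu$ lifetime.

At $\tan\beta=50$ with $\mu_H=3$~TeV, this texture falls short by a factor of about ten.
All surviving amplitudes are proportional to the Higgsino loop factor $K$.
Lowering $\mu_H$ to 400~GeV, with the other inputs fixed, reduces $K$ by a factor of four and brings every listed mode above its limit.

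\section{Summary}
\label{sec:summary}

We have studied dimension-five nucleon decay analytically in the renormalizable SUSY $SU(5)$ model with ${\bf 45}+\ov{\bf 45}$ Higgs fields.
The width minimized numerically in Ref.~\cite{HISY} has an exact zero in the same parameter range at $\tan\beta=3,10,30,50$.

The $QQQL$ operator cannot vanish for realistic fermion masses, but it can be reduced to the single term in Eq.~(\ref{main}), which induces no nucleon decay at one loop.
This takes a rank-one $Y_{\ov{45}}$, a nearly symmetric $Y_u$, and two relations among the Higgs parameters.
A third relation cancels the leading $E^cU^cU^cD^c$ amplitude.
The dimension-five lifetimes are then set mainly by smuon and scharm loops.
For the solution of Section~\ref{sec:results}, the fastest of the listed modes is $n\to K^0\bar\nu$, whose rate is about seven times that of $p\to K^+\bar\nu$.

The cancellations are tunings, and we have not identified a symmetry behind them.
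Their exactness refers to tree-level GUT matching and one-loop dressing with flavor-universal sfermion masses.
Non-universal squark masses and higher-order corrections regenerate $QQQL$ amplitudes, which may exceed those of Table~\ref{tab:life} unless the texture is readjusted.
We have not computed these effects.
As in Ref.~\cite{HISY}, we have not included gauge boson exchange.
Nor have we imposed the Higgs boson mass or the threshold conditions for gauge coupling unification, which are sensitive to the mass splittings within ${\bf 45}_H$~\cite{WuZhang}.
Combining these constraints with the texture remains an open problem.

\begin{thebibliography}{99}
\bibitem{GG} H.~Georgi and S.~L.~Glashow, Phys. Rev. Lett. {\bf 32} (1974) 438.
\bibitem{SUSYGUT} S.~Dimopoulos and H.~Georgi, Nucl. Phys. B {\bf 193} (1981) 150; N.~Sakai, Z. Phys. C {\bf 11} (1981) 153.
\bibitem{dim5} N.~Sakai and T.~Yanagida, Nucl. Phys. B {\bf 197} (1982) 533; S.~Weinberg, Phys. Rev. D {\bf 26} (1982) 287.
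\bibitem{GotoNihei} T.~Goto and T.~Nihei, Phys. Rev. D {\bf 59} (1999) 115009.
\bibitem{MurayamaPierce} H.~Murayama and A.~Pierce, Phys. Rev. D {\bf 65} (2002) 055009.
\bibitem{SKK} Super-Kamiokande Collaboration, Phys. Rev. D {\bf 90} (2014) 072005.
\bibitem{GJ} H.~Georgi and C.~Jarlskog, Phys. Lett. B {\bf 86} (1979) 297.
\bibitem{NathSyed} P.~Nath and R.~M.~Syed, arXiv:0707.1332.
\bibitem{WuZhang} Y.~Wu and D.-X.~Zhang, arXiv:1101.3424.
\bibitem{HISY} N.~Haba, J.~Ikemoto, Y.~Shimizu and T.~Yamada, arXiv:2605.09000.
\bibitem{ECW} D.~Emmanuel-Costa and S.~Wiesenfeldt, Nucl. Phys. B {\bf 661} (2003) 62.
\bibitem{Ellis} J.~Ellis, J.~L.~Evans, S.~Hor, N.~Nagata and K.~A.~Olive, arXiv:2603.22418.
\bibitem{Bajc} B.~Bajc, P.~Fileviez Perez and G.~Senjanovi\'c, arXiv:hep-ph/0204311.
\bibitem{HabaYamada} N.~Haba and T.~Yamada, arXiv:2211.10091.
\bibitem{BabuBarr} K.~S.~Babu and S.~M.~Barr, arXiv:hep-ph/9306242.
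\bibitem{Nandi} S.~Nandi, A.~Stern and E.~C.~G.~Sudarshan, Phys. Lett. B {\bf 113} (1982) 165.
\bibitem{Horn} R.~A.~Horn and V.~V.~Sergeichuk, Linear Algebra Appl. {\bf 416} (2006) 1010.
\bibitem{Thompson} R.~C.~Thompson, Linear Algebra Appl. {\bf 13} (1976) 69.
\bibitem{Antusch} S.~Antusch and V.~Maurer, JHEP {\bf 11} (2013) 115.
\bibitem{Aoki} Y.~Aoki, T.~Izubuchi, E.~Shintani and A.~Soni, Phys. Rev. D {\bf 96} (2017) 014506.
\bibitem{SKK0} Super-Kamiokande Collaboration, arXiv:2506.14406.
\bibitem{SKpi} Super-Kamiokande Collaboration, arXiv:2510.26232.
\bibitem{SKmuK} Super-Kamiokande Collaboration, arXiv:2208.13188.
\bibitem{SKmupi} Super-Kamiokande Collaboration, Phys. Rev. D {\bf 102} (2020) 112011.
\end{thebibliography}

\end{document}
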